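\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jb}{\overline{J}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}

\begin{document}

\title{The Lefschetz Theorem for Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lefschetz, three times the theta divisor is very ample on the Jacobian of a smooth curve. For the compactified Jacobian of an integral curve, Esteves obtained a very ample multiple which grows with the multiplicities of the singular points, and asked for the least one. We prove that three is always enough. More generally, on a fine compactified Jacobian of any connected reduced curve, the theta bundle of a polarization of rank at least three is very ample. The singularities and the characteristic are arbitrary, and the bound is sharp.
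\end{abstract}

\maketitle

\section*{Introduction}

If $L$ is an ample line bundle on an abelian variety, then $L^n$ is globally generated for $n\geq 2$ and very ample for $n\geq 3$. This is the classical theorem of Lefschetz \cite[\S17]{Mu}. It applies in particular to the theta divisor $\Theta$ on the Jacobian of a smooth curve.

\medskip
When $X$ is a singular integral curve, its Jacobian is compactified by the scheme $\jb$ of torsion-free sheaves of rank one \cite{DS,AK}. This scheme can be far from an abelian variety: as soon as $X$ has a nonplanar point it is reducible, and its dimension may exceed the genus. Still, $\oo(\Theta)$ extends to $\jb$, and Soucaris \cite{So} and Esteves proved that the extension is ample. In \cite[Thms.~5 and 7]{E1}, Esteves showed that $\oo(n\Theta)$ is globally generated for $n\geq 2$ and very ample for
$$
n\geq \max(e_X,2)+1.
$$
Here $e_X$ is the largest number of local generators of a torsion-free sheaf of rank one, that is, the largest multiplicity of a point of $X$. This gives the bound of Lefschetz only for curves with at most double points. The same paper asks for the least very ample multiple, and \cite[Question~9]{E1} asks for which curves the products of three translates of the theta function embed $\jb$.

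\medskip
For reducible curves the compactification depends on a polarization \cite{OS,Ca,E2,MRV}. In \cite{E2} a polarization is a vector bundle on the curve. It determines a theta line bundle, and \cite[Thm.~C]{E2} shows that theta functions of sufficiently high degree embed the stable locus. See \cite{FPV,V} for recent work on projectivity, and \cite{AN} for very ampleness on toric degenerations of abelian varieties. We know of no earlier bound valid for all singularities, even among integral plane curves.

\medskip
We show that the bounds of Lefschetz hold with no change. The terms are recalled in Section~\ref{setup}, and the proof occupies Section~\ref{proof}.

\begin{main}
Let $X$ be a connected reduced projective curve over an algebraically closed field. Let $E_0$ be a polarization of rank $r$ on $X$ for which every semistable sheaf is stable, and let $\LL$ be its theta bundle on the compactified Jacobian $\jb$. Then $\LL$ is globally generated if $r\geq 2$, and very ample if $r\geq 3$.

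In particular, if $X$ is integral, then $n\Theta$ is very ample on $\jb$ for every $n\geq 3$.
\end{main}

Replacing $E_0$ by $E_0^{\oplus n}$ keeps $\jb$ and replaces $\LL$ by $\LL^n$. So $\LL^3$ is always very ample, and the last assertion is the case $E_0=\oo_X^{\oplus n}$. Both bounds are sharp, since $\LL$ has degree $r$ when $X$ is an elliptic curve.

\medskip
The proof uses no local information on the singular points. A sheaf without cohomology is determined by its Szeg\H{o} kernel on the smooth locus, and theta functions are principal minors of this kernel. For smooth curves, the relation between theta functions and Szeg\H{o} kernels goes back to Fay \cite{Fay}; see also \cite{BB}. When $r\geq 3$ and $X$ is irreducible, we recover the kernel from the minors of size at most three. To compare different components we need all the minors. There we use a theorem of Loewy \cite{Lo}, and prove an infinitesimal counterpart of it for the matrices at hand.

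\medskip
In Section~\ref{families} we extend the theorem to families. In Section~\ref{integral} we give a second proof for integral curves, which shows that the answer to \cite[Question~9]{E1} is: all of them. We also check there that $\Theta$ is always a Cartier divisor, a point left open in \cite{E1}.

\section{Setup}\label{setup}

Throughout, $k$ is an algebraically closed field and $X$ is a connected reduced projective curve over $k$, with components $X_i$ and dualizing sheaf $\omega$. A sheaf is \emph{acyclic} if its $H^0$ and $H^1$ both vanish.

\subsection{Polarizations and Compactified Jacobians}
A \emph{subcurve} is a union of components. We identify it with the set of its components, and take intersections and complements in this sense. Let $I$ be a torsion-free sheaf of rank one on every component. For a subcurve $Y$, let $I^Y$ be the largest subsheaf of $I$ supported on $Y$.

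\medskip
A \emph{polarization} is a vector bundle $E_0$ whose rank $r$ divides its degree. We only consider sheaves with $\chi(I\otimes E_0)=0$, and put
$$
\sigma(Y):=-\chi(I^Y\otimes E_0)=-r\chi(I^Y)-\deg_YE_0.
$$
Thus $\sigma(\emptyset)=\sigma(X)=0$. The sheaf $I$ is \emph{semistable} if $\sigma\geq 0$, and \emph{stable} if $\sigma(Y)>0$ for $Y\neq\emptyset,X$. We have
\begin{equation}\label{cong}
\sigma(Y)\equiv-\deg_YE_0\pmod r,
\end{equation}
so $\sigma$ is additive modulo $r$. Also $I^Y\cap I^Z=I^{Y\cap Z}$, while $I^Y+I^Z$ has finite colength in $I^{Y\cup Z}$. Hence
\begin{equation}\label{submod}
\sigma(Y\cap Z)+\sigma(Y\cup Z)\leq\sigma(Y)+\sigma(Z).
\end{equation}

We assume that every semistable sheaf is stable, which is automatic if $X$ is integral. By \cite[Thms.~A and B]{E2}, the stable sheaves then have a proper moduli scheme $\jb$. Rigidifying at a smooth point of $X$, we get a universal sheaf $\II$ on $X\times\jb$. Write $\pr$ for the projection to $\jb$.

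\subsection{Modifications and Theta Functions}\label{modif}
Let $E$ be a vector bundle with the slope of $E_0$. The complex $R\pr_*(\II\otimes E)$ is represented by a map between two vector bundles of the same rank. The determinant of this map is a section $\theta_E$ of the line bundle $\LL_E:=(\det R\pr_*(\II\otimes E))^{-1}$; see \cite{KM}. It is nonzero at $I$ exactly when $I\otimes E$ is acyclic. These are the theta functions used in \cite{Fal,E1,E2}. The \emph{theta bundle} is $\LL:=\LL_{E_0}$. If $X$ is integral and $E_0=\oo_X$, then $\Theta$ is the zero scheme of $\theta_{\oo_X}$, and $\oo(\Theta)$ stands for $\LL$.

\medskip
Suppose that $E$ has rank $r\geq2$. Consider the irreducible variety
$$
\Sigma:=\{(\alpha,\beta)\in (k^r)^*\times k^r\mid \alpha\neq0,\ \beta\neq 0,\ \alpha\beta=0\}.
$$
Choose a smooth point $p$, a local parameter $z_p$, a frame of $E$ near $p$, a pair $(\alpha_p,\beta_p)\in\Sigma$ and a scalar $x_p\in k$. Let $E^+\supset E$ be the bundle whose germs at $p$ are the $s=c\beta_p/z_p+s_0$ with $c\in k$ and $s_0$ regular. Define
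$$
\res(s):=c,\qquad \ev(s):=\alpha_p\,s_0(p)+x_pc .
$$
Both are $\oo_X$-linear surjections from $E^+$ to the residue field at $p$; for $\ev$ this uses $\alpha_p\beta_p=0$. The kernel of $\res$ is $E$. We call $E':=\ker(\ev)$ a \emph{modification} of $E$. It has the same determinant as $E$. As $x_p$ varies we get a family of bundles over $\pp^1$, whose member at $x_p=\infty$ is $E$.

\medskip
We may modify at all points of a finite set $P$ at once. Take a sufficiently ample effective divisor $D$ on the smooth locus, disjoint from $P$, and put
$$
\KK^0:=\pr_*(\II\otimes E^+(D)),\qquad \KK^1:=\pr_*(\II\otimes E^+(D)|_D),\qquad \VV:=\bigoplus_{p\in P}\II|_{p\times\jb}.
$$
Let $d:\KK^0\to\KK^1$ be the restriction. Then $R\pr_*(\II\otimes E)$ and $R\pr_*(\II\otimes E')$ are represented by the two maps
\begin{equation}\label{twomaps}
(d,\res),\ (d,\ev):\ \KK^0\longrightarrow\KK^1\oplus\VV.
\end{equation}
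This identifies $\LL_{E'}$ with $\LL_E$. An \emph{admissible} bundle is a bundle $E$ together with a finite chain of modifications leading from $E_0$ to it. Every admissible $E$ thus gives a section $\theta_E\in H^0(\jb,\LL)$, and $\sigma(Y)=-\chi(I^Y\otimes E)$.

\subsection{Szeg\H{o} Kernels}\label{szego}
Let $\Lambda$ be $k$ or the ring $k[\varepsilon]$ of dual numbers, and let $I$ be a $\Lambda$-point of $\jb$, seen as a $\Lambda$-flat sheaf on $X_\Lambda$. Let $E$ be a vector bundle of rank $r\geq 1$ such that $F:=I\otimes E$ is acyclic. Choose a smooth dense affine open set $U\subset X$ carrying a frame of $E$, a generator of $I$, and a function $z$ with $dz$ nowhere zero. Put $U_i:=U\cap X_i$ and $z_p:=z-z(p)$.

\medskip
For $q\in U$ and $\beta\in k^r$, acyclicity gives a unique $s_{q,\beta}\in H^0(F(q))$ with polar part $\beta/z_q$. For $p\neq q$ in $U$, define an $r\times r$ matrix $S(p,q)$ over $\Lambda$ by
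$$
S(p,q)\beta:=s_{q,\beta}(p).
$$
This is the \emph{Szeg\H{o} kernel} of $F$. It has the following properties.
\begin{itemize}
\item[(S1)] If $Q\subset U$ is finite, then the $s_{q,e_\nu}$, with $q\in Q$ and $e_\nu$ in the standard basis of $k^r$, form a $\Lambda$-basis of $H^0(F(Q))$.
\item[(S2)] $S$ is regular on $U\times U$ off the diagonal, and $S(p,q)-(z(p)-z(q))^{-1}\mathrm{Id}$ is regular along the diagonal. In particular, $S(p,q)$ is invertible for general $p,q$ on the same component.
\end{itemize}
The first is immediate from acyclicity. The second follows by making the same construction on $X\times U$, with the diagonal in place of $q$.

\medskip
Given a finite set $P\subset U$ and pairs $(\alpha_p,\beta_p)\in\Sigma$, define a $P\times P$ matrix $M$ by
\begin{equation}\label{matrix}
M_{pq}:=\alpha_pS(p,q)\beta_q\quad(p\neq q),\qquad M_{pp}:=\alpha_p\,(s_{p,\beta_p}-\beta_p/z_p)(p).
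\end{equation}
At the point $I$, the kernel of $d$ in (\ref{twomaps}) has basis $(s_{q,\beta_q})_{q\in P}$. In this basis $\res$ is the identity and $\ev$ is $M+\diag(x_p)$. Therefore
\begin{equation}\label{fay}
\frac{\theta_{E'}}{\theta_E}(I)=\det\bigl(M+\diag(x_p)\bigr).
\end{equation}

\subsection{Principal Minors}
We write $M[A,B]$ for the submatrix with rows in $A$ and columns in $B$. A $P\times P$ matrix $M$ over a field is \emph{irreducible} if $M[P\setminus Y,Y]\neq0$ whenever $\emptyset\neq Y\neq P$. We use two known facts.
\begin{itemize}
\item[(M1)] If $M$ is irreducible, then $\det(M+\diag(x_p))$ is an irreducible polynomial in the indeterminates $x_p$ \cite[Lem.~5.1]{AA}.
\item[(M2)] Suppose that $|P|\geq4$, that $M$ is irreducible, and that for every partition $P=A\sqcup B$ with $|A|,|B|\geq 2$, one of $M[A,B]$ and $M[B,A]$ has rank at least $2$. If $M'$ has the same principal minors as $M$, then $M'$ or its transpose is conjugate to $M$ by a diagonal matrix \cite[Thm.~1]{Lo}.
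\end{itemize}

\section{Proof of the Theorem}\label{proof}

We show that the sections $\theta_E$, with $E$ admissible, already generate $\LL$ for $r\geq 2$ and embed $\jb$ for $r\geq3$. There are five steps, the fourth being needed only for reducible curves.

\medskip
\noindent{\bf Step 1: Choice of the Bundle.} Global generation is the content of the first lemma.

\begin{lem}\label{free}
If $r\geq2$ and $I\in\jb(k)$, then $I\otimes E$ is acyclic for some admissible $E$.
\end{lem}

\begin{proof}
Choose an admissible $E$ minimizing $\sum_Z h^0(I^Z\otimes E)$, the sum being over all subcurves. Suppose that $H^0(I\otimes E)\neq0$. Let $Y$ be the union of the components on which some section is not identically zero, and put $G:=I^Y$. Then $H^0(G\otimes E)=H^0(I\otimes E)\neq 0$ and $\chi(G\otimes E)\leq0$. By duality there is a nonzero map $\phi:G\otimes E\to\omega$. As $\omega$ is torsion-free, $\phi$ is generically nonzero on some component of $Y$. So there are a smooth point $p$ and a section $s$ of $G\otimes E$ with $\phi(p)\neq0$ and $s(p)\neq0$.

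Since $\Sigma$ is irreducible, we can pick $(\alpha_p,\beta_p)\in\Sigma$ with $\alpha_ps(p)\neq0$ and $\phi(p)\beta_p\neq0$. Modify $E$ at $p$. The map $\phi$ does not extend to $G\otimes E^+$, so $h^1(G\otimes E^+)=h^1(G\otimes E)-1$. Hence $H^0(G\otimes E^+)=H^0(G\otimes E)$. But $\ev(s)\neq 0$, so
$$
h^0(G\otimes E')<h^0(G\otimes E)
$$
for every $x_p\in k$. For general $x_p$, semicontinuity at $x_p=\infty$ gives $h^0(I^Z\otimes E')\leq h^0(I^Z\otimes E)$ for all $Z$. This contradicts the choice of $E$.
\end{proof}

Stability can be read from the kernel.

\begin{lem}\label{rank}
Let $I\in\jb(k)$, let $E$ be admissible with $F=I\otimes E$ acyclic, and let $Y$ be a subcurve. The restrictions to $U\setminus Y$ of the sections $s_{q,\beta}$ with $q\in U\cap Y$ span a space of dimension $\sigma(Y)$.
\end{lem}

\begin{proof}
Any finite subset of $U\cap Y$ is contained in a finite set $Q\subset U\cap Y$ with $H^1(I^Y\otimes E(Q))=0$. Then $h^0(I^Y\otimes E(Q))=r|Q|-\sigma(Y)$, while $h^0(F(Q))=r|Q|$. The first space is the kernel of the restriction of the second to $U\setminus Y$. Now use (S1).
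\end{proof}

\begin{lem}\label{dense}
In Lemma~\ref{free} one can choose $E$ so that $S$ does not vanish identically on any $U_i\times U_j$.
\end{lem}

\begin{proof}
Write $j\to i$ if $S$ does not vanish identically on $U_i\times U_j$. By (S2) we have $j\to j$. Among the admissible $E$ with $I\otimes E$ acyclic, choose one with the largest number of arrows.

We claim that the relation is transitive. Suppose that $j\to l\to i$ but not $j\to i$. Pick $w\in U_l$ and $(\alpha_w,\beta_w)\in\Sigma$ such that $S(\,\cdot\,,w)\beta_w$ is nonzero on $U_i$ and $\alpha_wS(w,\,\cdot\,)$ is nonzero on $U_j$. Modify $E$ at $w$, with $M_{ww}+x_w\neq0$. By (\ref{fay}), $I\otimes E'$ is acyclic. Subtracting from $s_{q,\beta}$ the multiple of $s_{w,\beta_w}$ with the same value of $\ev$, we find that the new kernel on $U\setminus\{w\}$ is
$$
S(p,q)-\frac{S(p,w)\beta_w\,\alpha_wS(w,q)}{M_{ww}+x_w}.
$$
For general $x_w$ it has all the old arrows, and $j\to i$ as well. This contradiction proves the claim.

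Now fix $j$, and let $Y$ be the union of the $X_i$ with $j\to i$. By transitivity and Lemma~\ref{rank} we get $\sigma(Y)=0$. As $I$ is stable, $Y=X$.
\end{proof}

\noindent{\bf Step 2: Reduction to the Kernels.} From now on $r\geq3$. By Lemma~\ref{free}, the $\theta_E$ with $E$ admissible define a morphism from $\jb$ to a projective space. Since $\jb$ is proper, it is enough to show that this morphism is injective on $k$-points and on tangent spaces. So let $I$ and $I'$ be $\Lambda$-points of $\jb$ with the same image, where either
\begin{itemize}
\item[(a)] $\Lambda=k$; or
\item[(b)] $\Lambda=k[\varepsilon]$, the point $I$ is the trivial deformation of a stable sheaf, and $I'$ is another deformation of that sheaf.
\end{itemize}
We have to prove that $I\cong I'$.

\medskip
Choose $E$ by applying Lemma~\ref{dense} to the closed point of $I$, to which $\sigma$ will also refer. Then $\theta_E$ is invertible at $I'$ too. Shrinking $U$, we get Szeg\H{o} kernels $S$ and $S'$ for $F=I\otimes E$ and $F'=I'\otimes E$. In both cases we may assume that $S$ has entries in $k$. For any $P$ and any pairs $(\alpha_p,\beta_p)$, let $M$ and $M'$ be the matrices (\ref{matrix}). Applying (\ref{fay}) to the subsets of $P$, we see that
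\begin{equation}\label{same}
M\text{ and }M'\text{ have the same principal minors.}
\end{equation}
Our aim is to deduce from (\ref{same}) the hypothesis of the next lemma, which is valid for a bundle $E$ of any rank.

\begin{lem}\label{recover}
Let $Q\subset U$ be a finite set such that $F(Q)$ and $F'(Q)$ are globally generated, and let $R\subset U\setminus Q$ be dense in $X$. Suppose there are units $c_p\in\Lambda^*$, for $p\in Q\cup R$, such that
$$
S'(p,q)=c_p\,c_q^{-1}S(p,q)\qquad\text{for all }p\in R,\ q\in Q.
$$
Then $I\cong I'$.
\end{lem}

\begin{proof}
By (S1), the sections $s_{q,e_\nu}$ and $c_q\,s'_{q,e_\nu}$ define surjections $\pi$ and $\pi'$ from one and the same free sheaf onto $F(Q)$ and $F'(Q)$. On the fibers at $p\in R$ we have $\pi'(p)=c_p\pi(p)$.

The sheaves $I$ and $I'$ are invertible on $U_\Lambda$ and have no nonzero sections with finite support. So a local section of either which vanishes at all points of $R$ in its domain is zero, and the same holds for $F(Q)$ and $F'(Q)$. It follows that $\ker\pi=\ker\pi'$. We obtain an isomorphism $\psi:I\otimes E\to I'\otimes E$ with $\psi(p)=c_p\,\mathrm{Id}$ for $p\in R$.

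In a frame of $E$ near any point of $X$, the map $\psi$ is a matrix of local homomorphisms $I\to I'$. Its off-diagonal entries and the differences of its diagonal entries vanish on $R$, so they are zero. Hence $\psi=\psi_0\otimes\mathrm{id}_E$ for a homomorphism $\psi_0:I\to I'$, which must be an isomorphism.
\end{proof}

\noindent{\bf Step 3: Minors of Size Two and Three.} Let $\Omega$ be the set of pairs $(p,q)$ of distinct points of $U$ with $S(p,q)\neq0$ and $S(q,p)\neq0$. By the choice of $E$, it is open and dense in $U\times U$.

\begin{lem}\label{two}
For $(p,q)\in\Omega$ there is a unique $t(p,q)\in\Lambda^*$ with $S'(p,q)=t(p,q)S(p,q)$. Moreover, $t(p,q)\,t(q,p)=1$.
\end{lem}

\begin{proof}
Put $A=S(p,q)$ and $B=S(q,p)$, and define $A'$ and $B'$ likewise. The minors of size at most two in (\ref{same}) give
\begin{equation}\label{twocycle}
(\alpha_pA\beta_q)(\alpha_qB\beta_p)=(\alpha_pA'\beta_q)(\alpha_qB'\beta_p)
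\end{equation}
on $\Sigma\times\Sigma$. Let $W\subset k^r\times k^r$ be the dense open set of pairs $(\beta_p,\beta_q)$ with $A\beta_q\wedge\beta_p\neq0$ and $B\beta_p\wedge\beta_q\neq0$. Fix such a pair. Then $\alpha_p$ and $\alpha_q$ range over all nonzero functionals on $k^r/k\beta_p$ and $k^r/k\beta_q$. So (\ref{twocycle}) says that
$$
[A\beta_q]\otimes[B\beta_p]=[A'\beta_q]\otimes[B'\beta_p]\quad\text{in }(\Lambda^r/\Lambda\beta_p)\otimes_\Lambda(\Lambda^r/\Lambda\beta_q).
$$
The left side is nonzero modulo the maximal ideal. Hence there is a unique unit $t=t(\beta_p,\beta_q)$ with $[A'\beta_q]=t[A\beta_q]$ and $[B'\beta_p]=t^{-1}[B\beta_p]$.

In particular $A'\beta_q\wedge A\beta_q\wedge\beta_p=0$ on $W$, and hence for all $\beta_p,\beta_q$. Since $r\geq3$, this forces $A'\beta_q\wedge A\beta_q=0$. So $A'\beta_q=tA\beta_q$ on $W$, and $t$ depends only on $\beta_q$. In the same way $B'\beta_p=t^{-1}B\beta_p$, and $t$ depends only on $\beta_p$. Thus $t$ is constant on $W$, and $A'=tA$, $B'=t^{-1}B$.
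\end{proof}

For three points which are pairwise in $\Omega$, put
$$
T(p,q,w):=t(p,q)\,t(q,w)\,t(w,p),
$$
$$
\Phi:=M_{pq}M_{qw}M_{wp},\qquad \Psi:=M_{pw}M_{wq}M_{qp}.
$$
The conditions $T=1$ and $\Phi\neq\Psi$ do not depend on the order of the points.

\begin{lem}\label{three}
Suppose that $S(p,q)$ has rank at least $2$. Then $\Psi=0\neq\Phi$ for some choice of the three pairs in $\Sigma$, and $T(p,q,w)=1$.
\end{lem}

\begin{proof}
For general $\beta_p,\beta_q,\beta_w$, the three vectors $\beta_p$, $S(p,q)\beta_q$, $S(p,w)\beta_w$ are linearly independent, and
$$
S(q,w)\beta_w\wedge\beta_q\neq0,\qquad S(w,p)\beta_p\wedge\beta_w\neq0.
$$
Choose $\alpha_p$ vanishing on $\beta_p$ and $S(p,w)\beta_w$, but not on $S(p,q)\beta_q$. Choose $\alpha_q$ and $\alpha_w$, vanishing on $\beta_q$ and $\beta_w$ respectively, with $M_{qw}\neq0$ and $M_{wp}\neq0$. Then $\Psi=0\neq\Phi$. The minors of size at most three in (\ref{same}) give $T\Phi+T^{-1}\Psi=\Phi+\Psi$. Hence $T=1$.
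\end{proof}

\noindent{\bf Step 4: Comparison of the Components.} The goal of this step is the following statement. Here \emph{general} means lying in a dense open subset of $\prod_iU_i^{n_i}$.

\begin{prop}\label{cocycle}
Fix integers $n_i\geq2$, and let $P\subset U$ be a general set with $n_i$ points on $X_i$. Then $T(p,q,w)=1$ for all distinct $p,q,w\in P$.
\end{prop}

If two of the three points lie on the same component, this follows from (S2) and Lemma~\ref{three}. So we may assume that $X$ is reducible, and hence that $|P|\geq4$. We identify a subcurve with the set of points of $P$ on it.

\begin{lem}\label{general}
For a general point $(p,\alpha_p,\beta_p)_{p\in P}$ of $\prod_i(U_i\times\Sigma)^{n_i}$, the matrix $M$ has the following properties.
\begin{itemize}
\item[(i)] $M_{pq}\neq0$ for $p\neq q$.
\item[(ii)] $\Phi\neq\Psi$ for any three points, two of which lie on the same component.
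\item[(iii)] Let $Y\subset P$, with $|Y|\geq2$ and $|P\setminus Y|\geq2$. If $M[P\setminus Y,Y]$ has rank at most $1$, then $Y$ is a subcurve and $\sigma(Y)=1$.
\end{itemize}
\end{lem}

\begin{proof}
These are finitely many open conditions on an irreducible variety, so we may meet them one at a time. Item (i) holds by the choice of $E$, and (ii) by (S2) and Lemma~\ref{three}.

For (iii), suppose first that $Y$ is not a subcurve. Take $w\in Y$ and $w'\notin Y$ on the same component, and two further points $y\in Y$ and $y'\notin Y$. Consider the minor
$$
M_{w'w}M_{y'y}-M_{w'y}M_{y'w}
$$
as a function of the data. By (S2) its first term has a pole along $w=w'$, while the second has none. So it is not identically zero.

Suppose next that $Y$ is a subcurve with $\sigma(Y)\neq1$. Then $\sigma(Y)\geq2$ by stability. By Lemma~\ref{rank}, two sections $s_{q_1,\beta_1}$ and $s_{q_2,\beta_2}$, with $q_1,q_2$ on $Y$, have independent restrictions to $U\setminus Y$. Hence the determinant $\det(\alpha_aS(p_a,q_b)\beta_b)_{a,b=1,2}$ is nonzero for suitable $p_1,p_2\in U\setminus Y$ and $\alpha_1,\alpha_2$. It remains nonzero for general data on the same components. Since all $n_i\geq2$, it occurs as a minor of $M[P\setminus Y,Y]$.
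\end{proof}

Fix data as in Lemma~\ref{general}. The sets $P$ which underlie such data are general, so it suffices to prove the proposition for them.

\begin{proof}[Proof of Proposition~\ref{cocycle} in case {\rm (a)}]
By (\ref{cong}), the sum $\sigma(Y)+\sigma(X\setminus Y)$ is divisible by $r\geq3$. So its two terms cannot both be $1$. By (i) and (iii), the matrix $M$ satisfies the hypotheses of (M2).

If the transpose of $M'$ were diagonally conjugate to $M$, we would have $T\Phi=\Psi$ for every triple. For a triple with two points on one component we know that $T=1$, so this contradicts (ii). Hence $M'$ itself is diagonally conjugate to $M$. Then $T\Phi=\Phi\neq0$ for every triple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cocycle} in case {\rm (b)}]
As in \cite{HL,Lo}, we introduce indeterminates $x=(x_p)_{p\in P}$ and the inverse matrices
$$
K:=(M+\diag x)^{-1},\qquad K':=(M'+\diag x)^{-1}.
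$$
By (\ref{same}) and Jacobi's formula for the minors of an inverse, $K$ and $K'$ have the same principal minors. For $p\neq q$, let $N^{pq}$ be the matrix with entries
$$
N^{pq}_{vw}:=M_{vw}-\frac{M_{vq}M_{pw}}{M_{pq}},\qquad v,w\in P\setminus\{p,q\},
$$
and put $n_{pq}:=\det(N^{pq}+\diag x)$. Define $n'_{pq}=n_{pq}+\varepsilon\dot n_{pq}$ in the same way from $M'=M+\varepsilon\dot M$. By Cramer's rule,
$$
K_{pq}=-M_{pq}\,n_{pq}/\det(M+\diag x)\neq0,
$$
and similarly for $K'$, with the same denominator. Therefore
\begin{equation}\label{u}
K'_{pq}=(1+\varepsilon u_{pq})K_{pq},\qquad\text{where}\quad u_{pq}=\frac{\dot M_{pq}}{M_{pq}}+\frac{\dot n_{pq}}{n_{pq}}\in k(x).
\end{equation}
The principal minors of size at most two give $u_{qp}=-u_{pq}$.

We have $\partial K_{pq}/\partial x_w=-K_{pw}K_{wq}$, and likewise for $K'$. Taking the logarithmic derivative of (\ref{u}), we get, for distinct $p,q,w$,
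$$
\frac{\partial u_{pq}}{\partial x_w}=-\frac{K_{pw}K_{wq}}{K_{pq}}\,(u_{pw}+u_{wq}-u_{pq}).
$$
By a \emph{pole} of $u_{pq}$ we mean an irreducible factor of its reduced denominator. For $w\neq p,q$, the polynomial $n_{pq}$ has degree exactly one in $x_w$, and $\dot n_{pq}$ has degree at most one. So if no pole involves $x_w$, then $u_{pq}$ does not involve $x_w$. Consequently,
\begin{equation}\label{add}
u_{pq}=u_{pw}+u_{wq}\quad\text{if no pole of $u_{pq}$ involves $x_w$.}
\end{equation}

It is enough to show that no $u_{pq}$ has a pole. Indeed, $\dot n_{pq}/n_{pq}$ is then constant. The constant is zero, because the product of all the $x_w$ with $w\neq p,q$ has coefficient $1$ in both $n_{pq}$ and $n'_{pq}$. So $t(p,q)=1+\varepsilon u_{pq}$, and (\ref{add}) gives $T=1$.

\medskip
We first locate the possible poles. Given $(p,q)$, choose a partition $P\setminus\{p,q\}=C_1\sqcup\dots\sqcup C_m$ such that the blocks $N^{pq}[C_a,C_a]$ are irreducible and $N^{pq}[C_b,C_a]=0$ for $b>a$. By (M1), the irreducible factors of $n_{pq}$ are the polynomials
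$$
h_a:=\det\bigl(N^{pq}[C_a,C_a]+\diag x\bigr),
$$
and $h_a$ involves exactly the variables indexed by $C_a$. Put $Y_a:=\{q\}\cup C_1\cup\dots\cup C_a$ for $0\leq a\leq m$. By the definition of $N^{pq}$, each $M[P\setminus Y_a,Y_a]$ has rank one.

\medskip
\noindent\emph{Claim 1. If $h_a$ is a pole of $u_{pq}$, then $Y_{a-1}$ and $Y_a$ are subcurves, and $\sigma(Y_{a-1})=\sigma(Y_a)=1$.}

Since $u_{qp}=-u_{pq}$, the polynomial $h_a$ is also one of the factors of $n_{qp}$ obtained in the same way from $N^{qp}$. Comparing coefficients, we get $N^{pq}_{ww}=N^{qp}_{ww}$ for all $w\in C_a$. This says that $\Phi=\Psi$ for the triple $p,q,w$. By (ii), the points $p$ and $q$ lie on different components, and $C_a$ meets neither of these components.

Let $p'\neq p$ and $q'\neq q$ be points of $P$ on the components of $p$ and of $q$. If we had $P\setminus Y_a=\{p\}$, then $Y_{a-1}$ would contain $q$ and $p'$, and would have complement $C_a\cup\{p\}$. By (iii) it would be a subcurve containing $p'$ but not $p$, which is absurd. So (iii) applies to $Y_a$. In particular $q'\in Y_a$, hence $q'\in Y_{a-1}$, and (iii) applies to $Y_{a-1}$ as well. This proves Claim~1.

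\medskip
For a nonempty subcurve $C$, let $\HH(C)$ be the set of subcurves $Y$ with $Y\cap C=\emptyset$ and $\sigma(Y)=\sigma(Y\cup C)=1$. Claim~1 has the following consequence, valid for every ordered pair $(p,q)$:
\begin{itemize}
\item[$(*)$] if $h$ is a pole of $u_{pq}$, with variables indexed by $C$, then $C$ is a subcurve and some member of $\HH(C)$ does not contain $p$.
\end{itemize}

\medskip
\noindent\emph{Claim 2. The set $\HH(C)$ is closed under intersections.}

Let $Y,Z\in\HH(C)$. By (\ref{cong}) and (\ref{submod}), each of the sums
$$
\sigma(Y\cap Z)+\sigma(Y\cup Z),\qquad \sigma((Y\cap Z)\cup C)+\sigma(Y\cup Z\cup C)
$$
lies between $0$ and $2$ and is congruent to $2$ modulo $r$. So both equal $2$. The subcurves $Y\cup Z$ and $(Y\cap Z)\cup C$ are nonempty and proper. Hence, by stability,
$$
\sigma(Y\cap Z)\in\{0,1\},\qquad \sigma((Y\cap Z)\cup C)\in\{1,2\}.
$$
Now $\sigma(Y)=\sigma(Y\cup C)$ implies that $r$ divides $\deg_CE_0$. So these two numbers are congruent modulo $r$. As $r\geq3$, both are $1$. This proves Claim~2.

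\medskip
Suppose finally that some $u_{pq}$ has a pole. Let $a$ be the least index for which $h:=h_a$ is a pole, and put $C:=C_a$. By the two claims, $\HH(C)$ has a least member $H$, and $H\subset Y_{a-1}$. It is nonempty because $\sigma(H)=1$. Also $q\notin H$, by $(*)$ applied to $u_{qp}$. So we can pick a point $w\in H$, and it lies in $C_1\cup\dots\cup C_{a-1}$.

By the choice of $a$, no pole of $u_{pq}$ involves $x_w$. Then (\ref{add}) gives $u_{pq}=u_{wq}-u_{wp}$, so $h$ is a pole of $u_{wq}$ or of $u_{wp}$. In either case $(*)$ yields a member of $\HH(C)$ which does not contain $w$. This contradicts $w\in H$.
\end{proof}

\noindent{\bf Step 5: Conclusion.} Let $Q\subset U$ be a general set with $n$ points on each component, where $n$ is large. Then $F(Q)$ and $F'(Q)$ are globally generated. Since the projection of a dense open subset of a product is open and dense, we may also assume that Proposition~\ref{cocycle} applies to $Q\cup\{p\}$ for all $p$ in a cofinite subset $R$ of $U\setminus Q$.

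Fix $q_0\in Q$. Put $c_{q_0}:=1$, and $c_p:=t(p,q_0)$ for the other $p\in Q\cup R$. The equality $T(p,q,q_0)=1$ gives $t(p,q)=c_pc_q^{-1}$ for $p\in R$ and $q\in Q$. By Lemma~\ref{recover} we get $I\cong I'$, and the theorem is proved. \qed

\section{Families of Curves}\label{families}

Very ampleness on the fibers does not by itself imply relative very ampleness, because sections may fail to extend from a fiber. The sections used above do extend.

\medskip
Let $\mathcal X\to B$ be a flat projective morphism to a Noetherian scheme, whose geometric fibers are connected reduced curves. Let $\mathcal E$ be a vector bundle of rank $r$ on $\mathcal X$. Assume that on every geometric fiber it is a polarization for which all semistable sheaves are stable. By \cite[Thm.~A]{E2}, the relative compactified Jacobian is a proper algebraic space $f:\jb\to B$. It carries the theta bundle $\LL$ of $\mathcal E$, whose formation commutes with base change.

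\begin{thm}
If $r\geq3$, then $f^*f_*\LL\to\LL$ is surjective and defines a closed immersion $\jb\to\pp(f_*\LL)$.
\end{thm}

\begin{proof}
The assertion can be checked over the local rings of $B$, and after a faithfully flat extension of these. So we may assume that $B$ is the spectrum of a complete Noetherian local ring with algebraically closed residue field.

Consider a modification, on the closed fiber, of a bundle which is defined over $B$. Each point $p$ lifts to a section through the smooth locus, and $z_p$ lifts to a local equation of that section. The frame and the scalar $x_p$ lift as well. So does $(\alpha_p,\beta_p)$, since the conditions defining $\Sigma$ give a scheme smooth over $B$. The construction of Subsection~\ref{modif}, including the two complexes (\ref{twomaps}), can then be carried out over $B$. By induction on the length of the chain, every section $\theta_E$ with $E$ admissible on the closed fiber extends to a section of $\LL$ on $\jb$.

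By Section~\ref{proof}, these sections generate $\LL$ along the closed fiber and embed that fiber. As $f$ is proper, $\LL$ is globally generated. The resulting morphism to $\pp(f_*\LL)$ is proper, and is a closed immersion on the closed fiber. It is therefore finite, and a closed immersion by Nakayama's lemma.
\end{proof}

\section{A Second Proof for Integral Curves}\label{integral}

Now let $X$ be integral and $E_0=\oo_X$. So $\jb$ parametrizes sheaves of Euler characteristic zero, and $\LL=\oo(\Theta)$. Let $J$ be the connected algebraic group of line bundles of degree zero. For each $I\in\jb(k)$, the $L\in J$ such that $I\otimes L$ is acyclic form a dense open set; see \cite[Prop.~7]{So} and the proof of \cite[Thm.~5]{E1}.

\medskip
Soucaris showed that $\Theta$ cuts a Cartier divisor on the reduced scheme $\jb_{\rm red}$ \cite[Thm.~8]{So}. The action of $J$ takes care of embedded components as well.

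\begin{prop}
The subscheme $\Theta$ is an effective Cartier divisor on $\jb$.
\end{prop}

\begin{proof}
The group $J$ acts on $\jb$ and permutes the closures of the finitely many associated points. Being connected, it preserves each of them. So each contains a whole orbit, and hence a point outside $\Theta$. Thus $\theta_{\oo_X}$ is not a zero divisor.
\end{proof}

If $L_1,\dots,L_n\in J$ have trivial tensor product, then $\theta_{L_1}\cdots\theta_{L_n}$ is a section of $\LL^n$. These are the sections in the classical proof of the Lefschetz theorem. The case $n=3$ of the following result answers \cite[Question~9]{E1}.

\begin{thm}
For every integral projective curve $X$ and every $n\geq3$, the products $\theta_{L_1}\cdots\theta_{L_n}$, with $L_a\in J$ and $L_1\otimes\dots\otimes L_n\cong\oo_X$, embed $\jb$ in a projective space.
\end{thm}

\begin{proof}
The products have no common zero, as $J$ is irreducible. Let $I$ and $I'$ be $\Lambda$-points with the same image, as in Step~2. Choose $U$, $z$ and generators of $I$ and $I'$ on $U$ as in Subsection~\ref{szego}. Let $\mathfrak D$ be the group of divisors of degree zero supported on $U$. It maps onto $J$.

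For $D=\sum m_p\,p\in\mathfrak D$, adding or removing one point at a time gives an isomorphism
$$
\LL_{\oo(D)}\cong\LL\otimes\bigotimes_p(\II|_{p\times\jb})^{-m_p},
$$
which is determined up to sign by the parameters $z_p$. These isomorphisms are what identify our products with sections of $\LL^n$. After trivializing $\LL$ at $I$ and at $I'$, they turn the values of $\theta_{\oo(D)}$ into elements $\tau(D),\tau'(D)\in\Lambda$. By hypothesis, $\prod_a\tau'(D_a)$ is a fixed unit times $\prod_a\tau(D_a)$ whenever $D_1+\dots+D_n=0$.

Let $G\subset\mathfrak D$ be the set where both $\tau$ and $\tau'$ are units. It is the preimage of a dense open subset of $J$. So finitely many translates of $G$ and $-G$ always have a common element. Fix $D_4,\dots,D_n\in G$, and let $\Delta$ be minus their sum. Then there is $c\in\Lambda^*$ with
\begin{equation}\label{triple}
\tau'(D_1)\tau'(D_2)\tau'(D_3)=c\,\tau(D_1)\tau(D_2)\tau(D_3)\quad\text{if }D_1+D_2+D_3=\Delta .
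\end{equation}

Put $\rho:=\tau'/\tau$ on $G$. Given $D\in\mathfrak D$, choose $A$ with $A,A+D\in G$, and set
$$
\gamma(D):=\rho(A+D)/\rho(A).
$$
This does not depend on $A$. Indeed, let $B$ be such that $B$, $B+D$ and $B'':=\Delta-A-B-D$ lie in $G$. Applying (\ref{triple}) to $(A+D,B,B'')$ and to $(A,B+D,B'')$, we get $\rho(A+D)/\rho(A)=\rho(B+D)/\rho(B)$; and a single $B$ serves for any two choices of $A$. Taking $A$ with $A$, $A+D$, $A+D+D'\in G$, we see that $\gamma:\mathfrak D\to\Lambda^*$ is a homomorphism. By definition, $\rho$ is a constant multiple of $\gamma$ on $G$.

For an arbitrary $D\in\mathfrak D$, write $\Delta-D=D_2+D_3$ with $D_2,D_3\in G$. Then (\ref{triple}) gives
\begin{equation}\label{char}
\tau'(D)=c'\,\gamma(D)\,\tau(D),
\end{equation}
with a unit $c'$ independent of $D$.

Fix $D_0\in G$. Let $S$ and $S'$ be the Szeg\H{o} kernels of the acyclic sheaves $I(D_0)$ and $I'(D_0)$, on the complement in $U$ of the support of $D_0$. For distinct $p,q$ in this complement, $I(D_0)$ and $I(D_0+q-p)$ are the kernels in $I(D_0+q)$ of the polar part at $q$ and of the value at $p$. The computation which gave (\ref{fay}) now gives
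$$
\tau(D_0+q-p)=\pm\,\tau(D_0)\,S(p,q),
$$
and the same holds for $I'$, with the same sign. By (\ref{char}), $S'(p,q)=\gamma(q-p)S(p,q)$. Fix $p_0\in U$ and put $c_p:=\gamma(p_0-p)$. Then Lemma~\ref{recover}, with $E=\oo_X(D_0)$, shows that $I\cong I'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Al Ahmadieh, \emph{The fiber of the principal minor map}, arXiv:2309.00806.

\bibitem{AN} V. Alexeev and I. Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. 51 (1999), 399--420.

\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{BB} D. Ben-Zvi and I. Biswas, \emph{Theta functions and Szeg\H{o} kernels}, arXiv:math/0211441.

\bibitem{Ca} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994), 589--660.

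\bibitem{DS} C. D'Souza, \emph{Compactification of generalised Jacobians}, Proc. Indian Acad. Sci. Sect. A 88 (1979), 419--457.

\bibitem{E1} E. Esteves, \emph{Very ampleness for Theta on the compactified Jacobian}, Math. Z. 226 (1997), 181--191; arXiv:alg-geom/9709005.

\bibitem{E2} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001), 3045--3095; arXiv:alg-geom/9709009.

\bibitem{Fal} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem{FPV} M. Fava, N. Pagani and F. Viviani, \emph{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

\bibitem{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{HL} D. Hartfiel and R. Loewy, \emph{On matrices having equal corresponding principal minors}, Linear Algebra Appl. 58 (1984), 147--167.

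\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem{Lo} R. Loewy, \emph{Principal minors and diagonal similarity of matrices}, Linear Algebra Appl. 78 (1986), 23--64.

\bibitem{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017), 5341--5402.

\bibitem{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{OS} T. Oda and C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem{So} A. Soucaris, \emph{The ampleness of the theta divisor on the compactified Jacobian of a proper and integral curve}, Compositio Math. 93 (1994), 231--242.

\bibitem{V} F. Viviani, \emph{On the projectivity of compactified universal Jacobians}, arXiv:2608.21994.

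\end{thebibliography}

\end{document}
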